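\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Construction of Reed--Solomon Codes\\
Beyond the Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chatterjee, Ghosh, Guo, Gurjar, Raj, and Zhang recently showed that
$(1-\e,O(1/\e))$ list-decodable Reed--Solomon codes of rate
$\Omega(\e/(1+\log(1/\e)))$ can be found in deterministic
quasipolynomial time. We give a short, elementary proof of a stronger
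statement, with rate $\e/2$, list size $4/\e$, and polynomial
construction time. The evaluation points are $a_j+\theta^{2n^4+j}$,
where $a_1,\dots,a_n\in\F_q$ are distinct and $\theta$ has degree
$4n^7$ over $\F_q$.

The same points give an MDS$(3)$ code in every dimension. This improves
the second main result of Chatterjee et al.\ to polynomial time and
field size $2^{\poly(n)}$.

Both results come from one inequality. Its proof consists of a
dimension count, one row reduction of a polynomial matrix, and a
partition argument of Chen and Zhang, all given in full.
\end{abstract}

\section{Introduction}

A Reed--Solomon (RS) code is specified by a dimension $k$ and distinct
evaluation points $\alpha_1,\dots,\alpha_n$ in a finite field $K$:
\[
 \mathrm{RS}_{n,k}(\alpha_1,\dots,\alpha_n)
 :=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in K[X],\ \deg f<k\}.
\]
The rate $R=k/n$ and the minimum distance $n-k+1$ are the same for all
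choices of points. The behavior under list decoding is not, and this
paper is about choosing the points well.

\paragraph*{List decoding and the generalized Singleton bound}
Write $d_H$ for Hamming distance. A code $C\subseteq K^n$ is
\emph{$(\rho,L)$ list-decodable} if no word $y\in K^n$ is within
distance $\rho n$ of $L+1$ distinct codewords. It is
\emph{average-radius $(\rho,L)$ list-decodable} if, more strongly,
\[
 \sum_{i=0}^{L}d_H(c_i,y)>(L+1)\rho n
\]
for all $y\in K^n$ and all distinct $c_0,\dots,c_L\in C$. Up to
rounding, the generalized Singleton bound \cite{ST23,Rot22} limits the
radius of a linear code over a large field to $\frac{L}{L+1}(1-R)$. As
$L$ grows, this tends to the \emph{capacity} $1-R$.

\paragraph*{The Johnson bound}
Minimum distance alone guarantees small lists up to radius about
$1-\sqrt R$ \cite{Joh62}, which allows radius $1-\e$ only at rate about
$\e^2$. Random evaluation points do better. With list size $O(1/\e)$,
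Guo, Li, Shangguan, Tamo, and Wootters \cite{GLSTW24} reached rate
$\Omega(\e/(1+\log(1/\e)))$, and Ferber, Kwan, and Sauermann
\cite{FKS22} reached rate $\Omega(\e)$. Brakensiek, Gopi, and Makam
\cite{BGM24} then used the GM-MDS theorem to show that generic points
meet the generalized Singleton bound. Random points approach it already
over fields of quadratic \cite{GZ23} and linear \cite{AGL24} size.

\paragraph*{Deterministic constructions}
At constant rate, the first deterministic constructions needed fields
of doubly exponential size \cite{ST23,Rot22,BDG24}. Chatterjee, Ghosh,
Guo, Gurjar, Raj, and Zhang \cite[Theorem~1.1]{CGGGRZ26} matched the
rate and list size of \cite{GLSTW24} in quasipolynomial time, over a
field of size $(nk)^{\text{quasi-poly}(nk)}$. They start from the
intersection-matrix criterion of \cite{GLSTW24}, which rests on tree
packings, and express its conditions as read-once determinants. They
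then adapt the isolating weights of Gurjar and Thierauf \cite{GT20},
which come from the faces of the matroid intersection polytope.

Two other constructions reach capacity with constant list size.
Alrabiah, Goyal, and Guruswami \cite{AGG26} use extension fields of
polynomial size, and Yuan and Zhu \cite{YZ26} use prime fields of linear
size. Xing, Yuan, and Zhu \cite{XYZ26} carry the method of \cite{AGG26}
over to algebraic geometry codes.

\subsection{Main Results}

Our purpose is to give a simple proof of the theorem of Chatterjee et
al. We obtain it in the following form, which has a better rate,
running time, and field size.

\begin{theorem}\label{thm:LD}
Let $\e\in(0,1]$, $n\geq 8/\e^2$, and $k=\lceil\e n/2\rceil$. In
deterministic $\poly(n)$ time one can construct an $[n,k]$ RS code, over
a field of size at most $(2n)^{4n^7}$, that is average-radius
$(1-\e,\lfloor4/\e\rfloor)$ list-decodable.
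\end{theorem}

The field and the evaluation points do not depend on $\e$. They also
yield higher-order MDS codes.

\begin{definition}[MDS$(\ell)$ code \cite{BGM22}]
For a matrix $M$, let $M_A$ be the span of its columns indexed by $A$.
Let $G\in K^{k\times n}$ generate a code $C$, and let $W$ be a
$k\times n$ matrix of independent indeterminates, viewed over the field
they generate over $K$. The code $C$ is \emph{MDS$(\ell)$} if
$G_{A_1}\cap\dots\cap G_{A_\ell}$ and $W_{A_1}\cap\dots\cap W_{A_\ell}$
have equal dimension for all $A_1,\dots,A_\ell\subseteq\{1,\dots,n\}$.
\end{definition}

\begin{theorem}\label{thm:MDS}
Let $1\leq k<n$. In deterministic $\poly(n)$ time one can construct an
$[n,k]$ RS code, over a field of size at most $(2n)^{4n^7}$, that is
MDS$(3)$.
\end{theorem}

This improves \cite[Theorem~1.3]{CGGGRZ26}, where the running time and
the logarithm of the field size are quasipolynomial. We know of no
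earlier polynomial-time construction at constant rate. In that regime
the field must be at least exponentially large, since an MDS$(3)$ code
needs $\binom{n-2}{k-1}-1$ field elements \cite{BDG24}.

\paragraph*{Related proofs}
The closest arguments to ours are those of \cite{AGG26} and
\cite{XYZ26}.\footnote{Our description of \cite{AGG26} follows the
accounts in \cite{CGGGRZ26,YZ26,XYZ26}.} They first prove an inequality
of \emph{subspace design} type \cite{GX13,GK16}, and then turn it into a
list-size bound by the partition argument of Chen and Zhang
\cite{CZ25}. We follow the same plan. Taking dimensions over a function
field such as $\F_q(X)$, and translating elements of an extension field
by elements of $\F_q$, also appear in those works. Using an element of
high degree in place of an indeterminate is common to
\cite{ST23,Rot22,BDG24,CGGGRZ26}.

What is new is the choice of points and the proof of the inequality. In
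the version of \cite{XYZ26}, one arranges that each generator of a
Galois group moves few evaluation points, selects products of few
generators that give a nonzero Moore-type determinant, discards the
positions at which certain minors vanish, and applies the determinant
argument of \cite{AGG26} to the rest. We replace these steps by a
rescaling and a comparison of lowest-order terms in an echelon basis. No
positions are discarded, and the error term is independent of $n$, which
is why the exact MDS$(3)$ property follows. The proof in \cite{YZ26}
takes a different route, through algebraic differential equations and
the distribution of roots. The works \cite{AGG26,YZ26,XYZ26} obtain far
smaller fields than we do, as well as decoding algorithms.

\subsection{Proof Idea}

Theorems~\ref{thm:LD} and~\ref{thm:MDS} are consequences of the
following inequality.

\begin{theorem}\label{thm:main}
Let $a_1,\dots,a_n\in\F_q$ be distinct, and let $K=\F_q(\theta)$ have
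degree $D=4n^7$ over $\F_q$. For $1\leq j\leq n$, put
\[
 w_j=2n^4+j\qquad\text{and}\qquad \alpha_j=a_j+\theta^{w_j}.
\]
Then $\alpha_1,\dots,\alpha_n$ are distinct. Moreover, for all
$k,L\in\{1,\dots,n\}$, all $y\in K^n$, and all distinct codewords
$c_0,\dots,c_L\in\mathrm{RS}_{n,k}(\alpha_1,\dots,\alpha_n)$,
\[
 \sum_{i=0}^{L}d_H(c_i,y)\geq L(n-k+1)-\binom L2 .
\]
\end{theorem}

To prove it, we multiply the $L+1$ messages by a common scalar so that
evaluating them never produces a power $\theta^s$ with $s\geq D$. We may
then treat $\theta$ as a variable $t$. The question becomes how often a
combination of $r$ polynomials in $X$ and $t$, with coefficients in
$\F_q(X)$, can vanish at $X=a_j+t^{w_j}$.

After row reduction, the polynomials have lowest terms
$\ell_1(X)t^{s_1},\dots,\ell_r(X)t^{s_r}$ with distinct $s_i$. The
substitution turns each coefficient from $\F_q(X)$ into a function of
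$t^{w_j}$, which can shift an exponent only by a multiple of $w_j$. So
cancellation requires that some $\ell_i$ vanish at $a_j$, or that two of
the $s_i$ be congruent modulo $w_j$. Over all $j$, the first event
happens at most $r(k-1)$ times and the second at most $\binom r2$ times.

Section~\ref{sec:main} carries this out, and Sections~\ref{sec:LD}
and~\ref{sec:MDS} deduce the two main results. The intermediate theorem
on read-once determinants in \cite[Theorem~1.5]{CGGGRZ26} is neither
used nor reproved. The only result we quote without proof is the
standard algorithm for constructing a finite field.

\section{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. The \emph{weight}
of a vector $e$ is the size of its support $\supp(e)$.

\paragraph*{Order of vanishing}
For nonzero $u\in\F_q(t)$, let $\ord(u)\in\mathbb Z$ be the exponent of
$t$ in the factorization of $u$. Then $\ord(uv)=\ord(u)+\ord(v)$. A
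nonempty sum of nonzero terms with pairwise distinct orders is nonzero,
because the term of least order cannot cancel.

\paragraph*{Echelon form}
A matrix over $\F_q[X]$ can be put in row echelon form by swapping rows
and adding $\F_q[X]$-multiples of one row to another. To do so, run the
Euclidean algorithm on the first nonzero column until only its top entry
is nonzero, and repeat on the remaining rows. The entries stay in
$\F_q[X]$ and the row space is unchanged. If there are $r$ rows, each
$r\times r$ minor changes at most by a sign.

\paragraph*{Finite fields}
Given a prime $p$ and an integer $m\geq1$, an irreducible polynomial of
degree $m$ over $\F_p$ can be found in deterministic $\poly(p,m)$ time
\cite{Sho90}.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.4}}
\label{sec:main}

Every element of $K$ is uniquely a polynomial in $\theta$ over $\F_q$ of
degree less than $D$. Since $0<w_1<\dots<w_n<D$, the points $\alpha_j$
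are distinct. Fix $k\in[n]$, and put
\[
 E=\F_q(X),\qquad
 \cP=\{g\in\F_q[X,t]:\deg_Xg<k,\ \deg_tg<D\},\qquad
 B(r)=r(k-1)+\binom r2 .
\]
We view $\cP$ as a subset of the $E$-vector space $E[t]$. For $j\in[n]$,
consider the substitution
\[
 \varphi_j:E[t]\to\F_q(t),\qquad g(X,t)\mapsto g(a_j+t^{w_j},t).
\]
It takes a nonzero polynomial in $X$ to a nonzero polynomial in
$t^{w_j}$. Hence it is a well-defined ring homomorphism, and
\begin{equation}\label{eq:scalar}
 \ord\varphi_j(c)\equiv0\pmod{w_j}\qquad\text{for every nonzero }c\in E.
\end{equation}
Its kernel $H_j$ is an ideal of $E[t]$, and in particular an
$E$-subspace.

The first lemma replaces $\theta$ by $t$. Its proof is the dimension
count familiar from Dirichlet approximation.

\begin{lemma}\label{lem:lift}
Let $L\leq n$, and let $f_0,\dots,f_L\in K[X]$ be distinct polynomials
of degree less than $k$. There are distinct $g_0,\dots,g_L\in\cP$ such
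that $g_i-g_{i'}\in H_j$ whenever $f_i(\alpha_j)=f_{i'}(\alpha_j)$.
\end{lemma}

\begin{proof}
Let $T=(k-1)w_n$. We seek $\lambda\in K$ such that each of the $(L+1)k$
coefficients of $\lambda f_0,\dots,\lambda f_L$ has degree less than
$D-T$ in $\theta$. This imposes
\[
 (L+1)kT\leq(n+1)n(n-1)\cdot3n^4<D
\]
homogeneous $\F_q$-linear conditions on $\lambda$, so there is a
solution $\lambda\neq0$. Writing $t$ for $\theta$ in these coefficients
gives distinct $g_i\in\cP$ with $g_i(X,\theta)=\lambda f_i(X)$ and
$\deg_tg_i<D-T$.

Now $\varphi_j(g_i-g_{i'})$ is a polynomial in $t$ of degree less than
$D-T+(k-1)w_j\leq D$. Its value at $\theta$ is
$\lambda(f_i(\alpha_j)-f_{i'}(\alpha_j))$. If this value is zero, so is
the polynomial.
\end{proof}

The next lemma is the subspace design inequality, and is the main step.

\begin{lemma}\label{lem:design}
Let $U$ be an $r$-dimensional $E$-subspace of $E[t]$ spanned by elements
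of $\cP$. Then
\[
 \sum_{j=1}^n\dim_E(U\cap H_j)\leq B(r).
\]
\end{lemma}

\begin{proof}
Take a basis of $U$ in $\cP$, and write its coefficients of
$1,t,\dots,t^{D-1}$ as the rows of an $r\times D$ matrix over $\F_q[X]$.
The echelon form of this matrix gives a basis
$h_1,\dots,h_r\in\F_q[X,t]$ of $U$ with
\[
 h_i=\ell_i(X)\,t^{s_i}+(\text{terms of higher degree in }t),
 \qquad \ell_i\neq0,\qquad 0\leq s_1<\dots<s_r<D.
\]
Up to sign, $\ell_1\cdots\ell_r$ is an $r\times r$ minor of the original
matrix, whose entries have degree less than $k$. Therefore
\begin{equation}\label{eq:degree}
 \deg\ell_1+\dots+\deg\ell_r\leq r(k-1).
\end{equation}
Call a pair $(i,j)\in[r]\times[n]$ \emph{bad} if
\begin{enumerate}
 \item[(a)] $\ell_i(a_j)=0$, or
 \item[(b)] $s_i\equiv s_{i'}\pmod{w_j}$ for some $i'<i$,
\end{enumerate}
and \emph{good} otherwise.

Fix $j$. If $(i,j)$ is good, then $\varphi_j(h_i)$ has lowest term
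$\ell_i(a_j)t^{s_i}$. By \eqref{eq:scalar}, we get
$\ord\varphi_j(ch_i)\equiv s_i\pmod{w_j}$ for every nonzero $c\in E$.
These residues are distinct for distinct good pairs $(i,j)$. Hence no
nontrivial $E$-linear combination of the corresponding $h_i$ lies in
$H_j$. It follows that $\dim_E(U\cap H_j)$ is at most the number of $i$
for which $(i,j)$ is bad.

It remains to count bad pairs. As the $a_j$ are distinct,
\eqref{eq:degree} shows that at most $r(k-1)$ pairs satisfy~(a). For
$j\neq j'$ we have $\gcd(w_j,w_{j'})\leq|j-j'|<n$, so
$\operatorname{lcm}(w_j,w_{j'})>(2n^4)^2/n=D$. Each of the $\binom r2$
differences $s_i-s_{i'}$ with $i'<i$ lies strictly between $0$ and $D$,
and is thus divisible by at most one $w_j$. So at most $\binom r2$ pairs
satisfy~(b).
\end{proof}

We pass from dimensions to cardinalities by the partition argument of
Chen and Zhang \cite{CZ25}.

\begin{lemma}\label{lem:count}
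Let $S\subseteq\cP$ have $L+1$ elements. For each $j\in[n]$, let $S_j$
be a subset of $S$ whose pairwise differences lie in $H_j$. Then
$\sum_{j=1}^n(|S_j|-1)_+\leq B(L)$.
\end{lemma}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. For $L\geq1$, let
$u_0,\dots,u_r$ be a maximal subset of $S$ that is affinely independent
over $E$. Then $r\geq1$, and the $E$-span $U$ of
$u_1-u_0,\dots,u_r-u_0$ contains all differences of elements of $S$.

Let $Q_i$ consist of the elements of $S$ that lie in the affine span of
$u_0,\dots,u_i$ but not in that of $u_0,\dots,u_{i-1}$. The nonempty
sets $Q_0,\dots,Q_r$ partition $S$. Elements taken from distinct parts
are affinely independent, since each lies outside an affine space
containing those from earlier parts. So if $S_j$ meets $m$ parts, then
$\dim_E(U\cap H_j)\geq m-1$. This gives
\[
 (|S_j|-1)_+\leq\dim_E(U\cap H_j)+\sum_{i=0}^r(|S_j\cap Q_i|-1)_+ .
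\]
Sum over $j$, and apply Lemma~\ref{lem:design} to $U$ and the induction
hypothesis to each $Q_i$. We obtain
\[
 \sum_{j=1}^n(|S_j|-1)_+\leq B(r)+\sum_{i=0}^rB(|Q_i|-1)\leq B(L),
\]
because $B(x)+B(x')\leq B(x+x')$ for $x,x'\geq0$, and
$r+\sum_i(|Q_i|-1)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_i$ be the message polynomial of $c_i$, and take $g_0,\dots,g_L$
from Lemma~\ref{lem:lift}. The sets $S_j=\{g_i:f_i(\alpha_j)=y_j\}$
satisfy the hypothesis of Lemma~\ref{lem:count}. Hence the total number
of agreements between $y$ and the codewords is
\begin{equation}\label{eq:agree}
 \sum_{i=0}^L\bigl(n-d_H(c_i,y)\bigr)=\sum_{j=1}^n|S_j|
 \leq n+L(k-1)+\binom L2 .
\end{equation}
Rearranging gives the theorem.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:LD}}{Theorem 1.1}}
\label{sec:LD}

\paragraph*{The construction}
For $n\geq2$, choose $q=2^b$ with $n\leq q<2n$. Find an irreducible
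polynomial of degree $bD$ over $\F_2$, and let $K=\F_2(\theta)$ be the
field it defines. Then $|K|=q^D\leq(2n)^{4n^7}$, and $\theta$ has degree
$D$ over the subfield $\F_q$. Compute this subfield as the kernel of the
$\F_2$-linear map $x\mapsto x^q-x$, pick distinct $a_1,\dots,a_n$ in it,
and output $\alpha_j=a_j+\theta^{w_j}$ for $j\in[n]$. All of this takes
deterministic $\poly(n)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Use these points, and let $L=\lfloor4/\e\rfloor\leq n$. By
\eqref{eq:agree}, the average number of agreements between any word and
any $L+1$ distinct codewords is at most
\[
 \frac{n}{L+1}+(k-1)+\frac L2
 <\frac{\e n}{4}+\frac{\e n}{2}+\frac2\e\leq\e n,
\]
where the last step uses $n\geq8/\e^2$. So their average distance from
the word exceeds $(1-\e)n$.
\end{proof}

The same estimate shows that these codes achieve capacity at every rate
$R=k/n$. If $0<\eta<1-R$, $n\geq2/\eta^2$, and $L=\lfloor2/\eta\rfloor$,
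then the average number of agreements is less than $k+\eta n$, so the
code is average-radius $(1-R-\eta,L)$ list-decodable. The construction
works equally in any characteristic $p$, with time $\poly(n,p)$ and
field size at most $(pn)^{4n^7}$.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:MDS}}{Theorem 1.3}}
\label{sec:MDS}

We apply Theorem~\ref{thm:main} with $L=2$ to the dual code. The link to
MDS$(3)$ is a special case of the duality theorem of Brakensiek, Gopi,
and Makam \cite{BGM24}. We include a proof of that case.

\begin{lemma}[\cite{BGM24}]\label{lem:dual}
Let $G\in K^{k\times n}$, where $k\leq n$, have every $k$ of its columns
linearly independent. Suppose that any three distinct vectors
$e_1,e_2,e_3\in K^n$ with $Ge_1=Ge_2=Ge_3$ have total weight greater
than $2k$. Then $G$ generates an MDS$(3)$ code.
\end{lemma}

\begin{proof}
Fix $A_1,A_2,A_3\subseteq[n]$. Any $k$ columns of $G$ or of $W$ span the
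whole space, so we may assume $|A_i|\leq k$. Let $\delta_G$ and
$\delta_W$ be the dimensions of the two triple intersections, and let
$\mu\geq0$ be the largest of
\begin{gather*}
 \mu_0=|A_1\cap A_2\cap A_3|,\qquad
 \mu_1=|A_2\cap A_3|+|A_1|-k,\qquad
 \mu_2=|A_1\cap A_3|+|A_2|-k,\\
 \mu_3=|A_1\cap A_2|+|A_3|-k,\qquad
 \mu_4=|A_1|+|A_2|+|A_3|-2k.
\end{gather*}
Since $W_{A\cap A'}\subseteq W_A\cap W_{A'}$, counting codimensions
gives $\mu\leq\delta_W$. Next, $\delta_G$ is the dimension of the
solution space of the linear system
\begin{equation}\label{eq:system}
 Ge_1=Ge_2=Ge_3,\qquad\supp(e_i)\subseteq A_i\quad(i=1,2,3),
\end{equation}
and likewise for $\delta_W$. Specializing $W$ to $G$ cannot increase the
rank of the system, so $\delta_W\leq\delta_G$. It therefore suffices to
prove $\delta_G\leq\mu$, which we do by induction on $\mu$.

Let $\mu=0$, and consider a solution of \eqref{eq:system}. Its total
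weight is at most $\mu_4+2k\leq2k$, so two of the vectors coincide, say
$e_1=e_2$. Then $e_1-e_3\in\ker G$ has weight at most $\mu_3+k\leq k$,
and so is zero. All three vectors are now supported on
$A_1\cap A_2\cap A_3=\emptyset$. Thus $\delta_G=0$.

Let $\mu>0$, which forces all three sets to be nonempty. Deleting one
element from one set lowers $\delta_G$ by at most one and increases no
$\mu_i$. So it is enough to find a deletion that lowers $\mu$. If
$\mu_0>0$, delete an element of $A_1\cap A_2\cap A_3$ from $A_1$; this
lowers all five numbers. If $\mu_0=0$, the three pairwise intersections
have total size at most $\frac12(|A_1|+|A_2|+|A_3|)$, and hence
$\mu_1+\mu_2+\mu_3\leq\frac32\mu_4<3\mu$. By symmetry, assume
$\mu_2<\mu$. Delete an element from $A_1$, choosing it in $A_1\cap A_2$
if possible. This lowers $\mu_1$ and $\mu_4$. It also lowers $\mu_3$,
unless $A_1\cap A_2=\emptyset$, in which case $\mu_3\leq0<\mu$ already.
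\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MDS}]
Take the points constructed in Section~\ref{sec:LD}, and let
$G=(\alpha_j^{\,i-1})_{i\in[k],\,j\in[n]}$. Any $k$ columns of this
Vandermonde matrix are independent. Put
$v_j=\prod_{j'\neq j}(\alpha_j-\alpha_{j'})^{-1}$. By Lagrange
interpolation, $\sum_jv_jh(\alpha_j)=0$ whenever $\deg h\leq n-2$.
Comparing dimensions, we see that $\ker G$ is
$\mathrm{RS}_{n,n-k}(\alpha_1,\dots,\alpha_n)$ with coordinate $j$
scaled by $v_j$. Such a scaling preserves Hamming distances.

Let $e_1,e_2,e_3$ be distinct with $Ge_1=Ge_2=Ge_3$. The vectors
$e_1-e_i$, for $i=1,2,3$, are distinct elements of $\ker G$, and their
distances from $e_1$ are the weights of the $e_i$.
Theorem~\ref{thm:main}, with dimension $n-k$ and $L=2\leq n$, shows that
these weights sum to at least $2(k+1)-1>2k$. By Lemma~\ref{lem:dual},
the code $\mathrm{RS}_{n,k}(\alpha_1,\dots,\alpha_n)$ is MDS$(3)$.
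\end{proof}

\end{document}
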